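\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\HK}{\mathbf{HK}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}

\title[Dual projection functors for hereditary algebras]
{Monoids of dual projection functors\\ for arbitrary hereditary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a presentation for the monoid of two-sided ideals of any hereditary ring whose idempotent ideals are finitely generated, and show that every ideal has a reduced factorization into atoms which is unique up to commutation. This extends a theorem of Grensing and Mazorchuk on dual projection functors from admissible trees to all finite quivers. We also determine the acyclic quivers for which this monoid is the Hecke-Kiselman monoid (they include all Dynkin quivers), present the corresponding Grothendieck rings, and show that indecomposable ideals, together with zero, are closed under multiplication only for admissible trees.
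\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A two-sided ideal $I$ of a finite dimensional algebra $A$ defines two functors on $A$-modules, the {\em idealization functor} $M\mapsto IM$ and the {\em dual projection functor} $I\otimes_A{}_-$. For hereditary $A$, functors of either kind compose in the same way as ideals multiply. The $2$-categories which Grensing and Mazorchuk attach to these functors in \cite{GM} are therefore governed by the monoid $\cI$ of all ideals of $A$.

The main results of \cite{GM} concern the path algebra of an {\em admissible} tree $Q$, that is an oriented tree in which each vertex of degree at least three is a sink or a source. They identify $\cI$ with the Hecke-Kiselman monoid of $Q$, defined in \cite{GaM}, and give a presentation for the submonoid formed by zero and the ideals which are indecomposable as bimodules, see \cite[Subsection~7.3]{GM}. The proofs use a linear representation whose effectiveness was established in \cite{Fo1}. Related results for projection functors are in \cite{Gr}, and ideals for acyclic orientations of a cycle were studied in \cite{Fo2}.

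The purpose of this paper is to present $\cI$ with no restriction on the quiver. The obstacle is that, in general, $\cI$ is far from being generated by the maximal ideals. Its generators are the {\em atoms}, that is the proper ideals which are not products of two strictly larger ideals. We work with any hereditary ring whose idempotent ideals are finitely generated. This covers all finite dimensional hereditary algebras, all hereditary noetherian rings, and path algebras of all finite quivers, even those with oriented cycles. Theorem~\ref{thmuf} says that every ideal has a {\em reduced} factorization into atoms, and that this factorization is unique up to commutation. Our main result, Theorem~\ref{thmmain}, gives defining relations between the atoms. Besides commutations, these only describe how one atom interacts with one idempotent atom. Example~\ref{exsharp} shows that neither hypothesis on the ring can be dropped from Theorem~\ref{thmuf}.

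For a connected acyclic quiver we then find the exact range of validity of both results of \cite{GM}. By Theorem~\ref{thmhk}, the monoid $\cI$ is the Hecke-Kiselman monoid if and only if $Q$ is a tree in which no oriented path leads from a vertex of in-degree at least two to a vertex of out-degree at least two. This includes every orientation of every simply laced Dynkin diagram. By Theorem~\ref{thmind}, indecomposable ideals and zero form a monoid only for admissible trees. This answers, for hereditary algebras over an algebraically closed field, the problem posed in \cite[Subsection~6.11]{GM}. The object which survives beyond admissible trees is the Grothendieck ring. Theorem~\ref{thmring} presents it for all trees from Theorem~\ref{thmhk}; for other quivers we do not obtain such a presentation.

Unique factorization has several predecessors besides Dedekind domains. The closest one is the theorem of Bergman and Lewin \cite{BL} that non-zero ideals of a free ideal ring form a free monoid, apart from exceptional cases. Division of projective ideals by means of a (dual) basis, which is our starting point, is a classical device, cf.\ \cite{BL}. Ideals of hereditary noetherian prime rings are described in terms of divisors by Rump and Yang \cite{RY}, see also \cite{Sm}. Avgustinovich and Frid \cite{AF} proved that factorial languages, which correspond to monomial ideals of free algebras, have unique minimal decompositions; see \cite{BS} for an axiomatic version. Our reduced factorizations are the ring-theoretic form of their minimal decompositions, and the idea of trimming a factor by the letters which its neighbour absorbs occurs in \cite{AF,Fr}. For Hecke-Kiselman monoids, normal forms are known from \cite{KM,AD}. The proofs below do not depend on these results.

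Section~\ref{s2} contains preliminaries. In Section~\ref{s3} we show that the reduced factorizations of an ideal into two factors form a distributive lattice and deduce unique factorization. The presentation is obtained in Section~\ref{s4} and specialized to acyclic quivers in Section~\ref{s5}. Section~\ref{s6} deals with indecomposable ideals.

\section{Preliminaries}\label{s2}

\subsection{Notation and setup}

Unless stated otherwise, $A$ is a unital ring which is {\em hereditary}, meaning that all left ideals and all right ideals are projective. The word {\em ideal} means two-sided ideal, and $\cI$ is the monoid of all ideals under multiplication. The {\em mirror version} of a statement is the same statement for $A^{\mathrm{op}}$. For $X,Y,I\in\cI$, put
\begin{gather*}
X^{-1}I:=\{a\in A: Xa\subset I\},\qquad IY^{-1}:=\{a\in A: aY\subset I\},\\
X^{-1}IY^{-1}:=\{a\in A: XaY\subset I\}.
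\end{gather*}
These are ideals containing $I$, and $I(XY)^{-1}=(IY^{-1})X^{-1}$. We will use the following finiteness condition:
\begin{equation}\tag{F}\label{F}
\text{each idempotent ideal of $A$ is finitely generated as a two-sided ideal.}
\end{equation}

\subsection{Trace ideals}

For $X\in\cI$, let $\rho(X)$ be the sum of the images of all homomorphisms $X\to A$ of right modules. Define $\lambda(X)$ in the same way using left modules. Both are ideals.

\begin{lemma}\label{lemtr}
Let $X,Y,V\in\cI$ and $a\in A$.
\begin{enumerate}[$($i$)$]
\item\label{tr1} We have $X\bigcap_t Y_t=\bigcap_t XY_t$ for any non-empty family of ideals $Y_t$.
\item\label{tr2} We have $X\cap (XY)V^{-1}=X(YV^{-1})$.
\item\label{tr3} We have $Xa\subset XY$ if and only if $\rho(X)a\subset Y$.
\item\label{tr4} We have $XY=X$ if and only if $\rho(X)\subset Y$. The ideal $\rho(X)$ is idempotent, and $\rho(X)=X$ if $X$ is idempotent.
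\end{enumerate}
\end{lemma}

\begin{proof}
As the right module $X$ is projective, there are $x_s\in X$ and homomorphisms $f_s:X\to A$ such that $u=\sum_s x_sf_s(u)$ for all $u\in X$. Hence $u\in X$ belongs to $XY$ if and only if $f(u)\in Y$ for all homomorphisms $f:X\to A$ of right modules. This gives \eqref{tr1} and \eqref{tr3}. It also shows, for $u\in X$, that $uV\subset XY$ if and only if $f(u)\in YV^{-1}$ for all $f$, which gives \eqref{tr2}.

The first claim in \eqref{tr4} is \eqref{tr3} for $a=1$. From $X\rho(X)^2=X$ we then get $\rho(X)\subset\rho(X)^2$. If $X^2=X$, then $\rho(X)\subset X=X\rho(X)\subset\rho(X)$.
\end{proof}

Claim \eqref{tr3} and its mirror version imply, for all $U,Z,V\in\cI$, that
\begin{equation}\label{eqres}
U^{-1}(UZV)V^{-1}=\rho(U)^{-1}Z\lambda(V)^{-1}.
\end{equation}
If $F$ is idempotent, then $(ZF^{-1})F=(ZF^{-1})FF\subset ZF$, and hence
\begin{equation}\label{eqid}
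(ZF^{-1})F=ZF.
\end{equation}

\subsection{Path algebras}

Let $\Bbbk$ be any field, $Q$ a finite quiver with vertex set $Q_0$, and $A=\Bbbk Q$. We compose paths from left to right, which is opposite to the convention of \cite{GM}, and write $e_i$ for the trivial path at $i$. It is well known, see for example \cite{Gn}, that each right ideal of $A$ is isomorphic to a direct sum of modules of the form $e_iA$, and similarly on the left. Thus $A$ is hereditary, and an idempotent ideal $F=\rho(F)$ is generated by some of the $e_i$. In particular, $A$ satisfies \eqref{F}.

\section{Factorization of ideals}\label{s3}

\subsection{Reduced factorizations}

A {\em factorization} of $I\in\cI$ is a tuple $(Z_1,\dots,Z_k)$ of ideals with product $I$. We write $U_j:=Z_1\cdots Z_{j-1}$ and $V_j:=Z_{j+1}\cdots Z_k$, empty products being $A$. The factorization is {\em reduced} if no entry can be replaced by a strictly larger ideal without changing the product. Equivalently, $Z_j=U_j^{-1}IV_j^{-1}$ for all $j$.

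\begin{lemma}\label{lemmerge}
For $1\leq j<k$, the factorization $(Z_1,\dots,Z_k)$ is reduced if and only if both $(Z_1,\dots,Z_jZ_{j+1},\dots,Z_k)$ and $(Z_j,Z_{j+1})$ are reduced.
\end{lemma}

\begin{proof}
Put $X=Z_j$, $Y=Z_{j+1}$, $U=U_j$ and $V=V_{j+1}$. The conditions on the other entries are the same on both sides. Assume that the two shorter factorizations are reduced. If $X'\supset X$ and $UX'YV=I$, then $X'Y=XY$ and hence $X'=X$. The same applies to $Y$.

Conversely, let $(Z_1,\dots,Z_k)$ be reduced. Then $(X,Y)$ is reduced, $(YV)V^{-1}=Y$ and $U^{-1}(UX)=X$. We have to show that $W:=U^{-1}IV^{-1}$ is contained in $XY$. From $UWYV\subset I$ and $UXWV\subset I$ we get $W\subset X\cap Y$. By Lemma~\ref{lemtr}\eqref{tr2},
\[
UW\subset UX\cap (UX\cdot YV)V^{-1}=UX\cdot\big((YV)V^{-1}\big)=UXY.
\]
The mirror version of the same claim now gives
\[
W\subset Y\cap U^{-1}(UX\cdot Y)=\big(U^{-1}(UX)\big)Y=XY.\qedhere
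\]
\end{proof}

\subsection{The lattice of an ideal}

Denote by $\cD(I)$ the set of all reduced factorizations $d=(X_d,Y_d)$ of $I$ with two entries. Write $d\leq d'$ if $X_d\supset X_{d'}$ or, equivalently, $Y_d\subset Y_{d'}$. This is a partial order with minimum $\hat0=(A,I)$ and maximum $\hat1=(I,A)$. For $d\leq d'$, put
\[
Z(d,d'):=X_d^{-1}IY_{d'}^{-1}=Y_dY_{d'}^{-1}=X_d^{-1}X_{d'}.
\]

\begin{lemma}\label{lemchain}
Let $d\leq d'$ in $\cD(I)$.
\begin{enumerate}[$($i$)$]
\item\label{ch1} We have $X_{d'}=X_dZ(d,d')$ and $Y_d=Z(d,d')Y_{d'}$.
\item\label{ch2} The rule $Z_j=Z(d_{j-1},d_j)$ defines a bijection between the sequences $\hat0=d_0\leq d_1\leq\dots\leq d_k=\hat1$ and the reduced factorizations $(Z_1,\dots,Z_k)$ of $I$.
\item\label{ch3} The map $(U,V)\mapsto(X_dU,VY_{d'})$ is an isomorphism of posets from $\cD(Z(d,d'))$ to the interval $[d,d']$.
\end{enumerate}
\end{lemma}

\begin{proof}
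By Lemma~\ref{lemtr}\eqref{tr2}, we have $X_{d'}=X_d\cap(X_dY_d)Y_{d'}^{-1}=X_dZ(d,d')$. The other equality in \eqref{ch1} is the mirror version.

For a sequence as in \eqref{ch2}, claim \eqref{ch1} gives $d_j=(Z_1\cdots Z_j,Z_{j+1}\cdots Z_k)$. So the factorization is reduced and determines the sequence. Conversely, for a reduced factorization, these pairs belong to $\cD(I)$ by Lemma~\ref{lemmerge}, and $Z_j=Z(d_{j-1},d_j)$.

By \eqref{ch2}, elements $d''\in[d,d']$ correspond to reduced factorizations of $I$ of the form $(X_d,U,V,Y_{d'})$. By Lemma~\ref{lemmerge}, these correspond to pairs $(U,V)\in\cD(Z(d,d'))$. As $X_{d''}=X_dU$ and $U=X_d^{-1}X_{d''}$, the bijection and its inverse preserve the order.
\end{proof}

We use two standard facts, see \cite{Bi}. A lattice is distributive if no element of any interval has two complements in that interval. A distributive lattice without infinite chains is isomorphic to the lattice of order ideals of a finite poset. In the latter case maximal chains correspond to linear extensions of the poset, so any two of them are connected by steps which change just one element of the chain.

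\begin{proposition}\label{proplat}
The poset $\cD(I)$ is a distributive lattice. If $(X,Y)\in\cD(I)$ has a complement, then the complement is $(Y,X)$, and $X\cap Y=I$.
\end{proposition}

\begin{proof}
Take $(X,Y),(X',Y')\in\cD(I)$ and put $N=Y\cap Y'=(X+X')^{-1}I$. By Lemma~\ref{lemtr}\eqref{tr1}, we have $(X+X')N=(X+X')Y\cap(X+X')Y'\supset I$, so $(X+X')N=I$. As $IN^{-1}\supset X+X'$, the pair $(IN^{-1},N)$ belongs to $\cD(I)$. It is the meet of our two elements. By symmetry, their join exists and has first entry $X\cap X'$.

If the two elements are complementary, then $Y\cap Y'=I=X\cap X'$. From $YY'\subset I$ we get $Y\subset IY'^{-1}=X'$, and from $XX'\subset I$ we get $X'\subset X^{-1}I=Y$. Thus $X'=Y$ and, similarly, $Y'=X$. This proves the second claim, for every ideal. By Lemma~\ref{lemchain}\eqref{ch3}, complements are then unique in each interval, and distributivity follows.
\end{proof}

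\begin{proposition}\label{propfin}
If $A$ satisfies \eqref{F}, then $\cD(I)$ is finite for every $I\in\cI$.
\end{proposition}

\begin{proof}
Passing to $A^{\mathrm{op}}$ reverses the order, so it suffices to exclude an infinite chain $d_0<d_1<\dots$. Put $Y_k=Y_{d_k}$, $Z_k=Z(d_{k-1},d_k)$ and $T_k=\bigcap_{m>k}Z_{k+1}\cdots Z_m$. By Lemmata~\ref{lemchain}\eqref{ch1} and \ref{lemtr}\eqref{tr1}, for $m>k$ we have
\[
Y_k=Z_{k+1}\cdots Z_mY_m\qquad\text{and}\qquad T_k=Z_{k+1}\cdots Z_mT_m.
\]
Both sequences of ideals increase. Let $Y$ and $T$ be their unions. Then $Y_k\subset Z_{k+1}\cdots Z_mY$ and $T_k\subset Z_{k+1}\cdots Z_mT$ for all $m>k$. Intersecting over $m$ and using the mirror version of Lemma~\ref{lemtr}\eqref{tr1}, we obtain $Y_k\subset T_kY$ and $T_k\subset T_kT$.

The second inclusion shows that $T$ is idempotent. By \eqref{F}, we have $T_k=T$ for all large $k$. The first inclusion is an equality since $T_kY_m\subset Y_k$ for all $m>k$. Hence $Y_k=TY$ for all large $k$, a contradiction.
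\end{proof}

\subsection{Atoms}

An ideal $Z\neq A$ is an {\em atom} if $Z=XY$ implies $X=Z$ or $Y=Z$. For instance, maximal ideals are atoms. Two atoms $Z$ and $Z'$ are {\em independent} if both $(Z,Z')$ and $(Z',Z)$ are reduced factorizations of $Z\cap Z'$.

\begin{lemma}\label{lematom}
An ideal $Z$ is an atom if and only if $|\cD(Z)|=2$. Every idempotent atom is a prime ideal.
\end{lemma}

\begin{proof}
If $Z$ is an atom, then $\cD(Z)=\{(A,Z),(Z,A)\}$. Also, $|\cD(A)|=1$. If $Z=XY$ with $X,Y\neq Z$, put $X'=ZY^{-1}$. Then $(X',X'^{-1}Z)$ is a third element of $\cD(Z)$. Finally, if $P$ is an idempotent atom and $XY\subset P$, then $(X+P)(Y+P)=P$. Hence $X\subset P$ or $Y\subset P$.
\end{proof}

\begin{theorem}\label{thmuf}
Let $A$ be a hereditary ring satisfying \eqref{F}.
\begin{enumerate}[$($i$)$]
\item Every ideal has a reduced factorization into atoms. Any two such factorizations are connected by a sequence of swaps of adjacent independent atoms.
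\item The atoms form the unique minimal generating system of $\cI$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmata~\ref{lemchain} and \ref{lematom}, reduced factorizations of $I$ into atoms correspond to maximal chains in the finite distributive lattice $\cD(I)$. This gives existence. Assume that two maximal chains differ only in their $j$-th elements. These elements are complementary in $[d_{j-1},d_{j+1}]\cong\cD(Z_jZ_{j+1})$. By Proposition~\ref{proplat}, the atoms $Z_j$ and $Z_{j+1}$ are independent and the second factorization is obtained by swapping them. This proves the first claim. For the second one, note that an atom which is written as a product must equal one of the factors.
\end{proof}

\begin{example}\label{exsharp}
Let $A$ be the path algebra of $1\rightleftarrows2$ modulo all paths of length two. It satisfies \eqref{F} but is not hereditary. If $M_1,M_2$ are its maximal ideals, then $(M_1,M_2,M_1)$ and $(M_2,M_1,M_2)$ are reduced factorizations of $0$ into atoms, so uniqueness fails.

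Now let $A$ be a countably infinite Boolean ring. It is hereditary and all its ideals are idempotent. Its atoms are prime, so they have index two. A product of atoms is their intersection and thus has finite index. Hence $0$ is not a product of atoms.
\end{example}

\section{Presentation for $\cI$}\label{s4}

In this section we assume \eqref{F}. We consider words whose letters are atoms, and write $\overline{w}\in\cI$ for the product of the letters of $w$. For each $I\in\cI$, fix a word $[I]$ which is a reduced factorization of $I$, and let $\ell(I)$ be its length. By Lemma~\ref{lemmerge} and Theorem~\ref{thmuf}, if $(Z_1,\dots,Z_k)$ is a reduced factorization of $I$, then $[I]$ and $[Z_1]\cdots[Z_k]$ agree up to swaps of adjacent independent atoms.

\subsection{Idempotent ideals}

\begin{lemma}\label{lemidem}
Let $F$ be an idempotent ideal.
\begin{enumerate}[$($i$)$]
\item\label{id1} If $(X,Y)\in\cD(F)$, then $X$ and $Y$ are idempotent. Consequently, all letters of $[F]$ are idempotent.
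\item\label{id2} Let $(X,Y)$ be any reduced factorization and $G=\lambda(YF)$. Then $(XG^{-1},YF^{-1})$ is a reduced factorization of $(XY)F^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In \eqref{id1} we have $XY=F^2\subset XF$, so $\rho(X)Y\subset F$ by Lemma~\ref{lemtr}\eqref{tr3}. Hence $\rho(X)\subset FY^{-1}=X$ and $X^2=X$. The claim for $Y$ is symmetric, and the claim for letters follows by induction on $\ell(F)$.

For \eqref{id2}, put $X'=XG^{-1}$, $Y'=YF^{-1}$ and $W=(XY)F^{-1}$. By \eqref{eqres} and \eqref{eqid}, we have $X'=(XYF)(YF)^{-1}$, $Y'=(YF)F^{-1}$ and
\[
X'Y'F=X'YF=XYF=WF.
\]
Thus $X'Y'\subset W$. Further, $WYF\subset WF=XYF$ gives $W\subset X'$. By Lemma~\ref{lemtr}\eqref{tr2}, it follows that $W\subset X'\cap(X'\cdot YF)F^{-1}=X'Y'$.

If $aY'\subset W$, then $aYF\subset XYF$, so $a\in X'$. If $X'a\subset W$, then $XaF\subset XY$. As $(X,Y)$ is reduced, this gives $aF\subset Y$, so $a\in Y'$.
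\end{proof}

\subsection{Relations}

\begin{proposition}\label{proprel}
For atoms $Z,Z'$ and an idempotent atom $P$, the following relations hold in $\cI$.
\begin{enumerate}[$($a$)$]
\item\label{ra} $ZZ'=Z'Z$ if $Z$ and $Z'$ are independent.
\item\label{rb} $PZ=Z$ if $\lambda(Z)\subset P$, and $ZP=Z$ if $\rho(Z)\subset P$.
\item\label{rc} For $Z\not\subset P$: $PZP=ZP$ if $PZ=P\cap Z$, and $PZP=PZ$ if $ZP=P\cap Z$.
\item\label{rd} $PZ=P[P^{-1}Z]$ and $ZP=[ZP^{-1}]P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Relation \eqref{ra} holds by definition, \eqref{rb} by Lemma~\ref{lemtr}\eqref{tr4}, and \eqref{rd} by \eqref{eqid}. If $PZ=P\cap Z$, then $ZP\subset PZ$, so $ZP=ZPP\subset PZP\subset ZP$. This and its mirror version give \eqref{rc}.
\end{proof}

Let $\sim$ be the congruence on words generated by these relations. By \eqref{ra}, it does not depend on the choice of the words $[I]$. It is also mirror symmetric.

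\subsection{Absorption and trimming}

Call a word $Z_1\cdots Z_k$ {\em right closed} if, for all $j$, we have $(Z_jV_j)V_j^{-1}=Z_j$. By \eqref{eqres}, this means $Z_j\lambda(V_j)^{-1}=Z_j$. Each $[I]$ is right closed, and so is each suffix of a right closed word.

\begin{lemma}\label{lemabs}
Let $v$ be a right closed word and $F=\lambda(\overline v)$.
\begin{enumerate}[$($i$)$]
\item\label{ab1} For any $X\in\cI$, the word $[XF^{-1}]v$ is right closed.
\item\label{ab2} For any idempotent ideal $G\supset F$, we have $[G]v\sim v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ideal $W=XF^{-1}$ satisfies $(W\overline v)\overline v^{-1}=WF^{-1}=W$. Assume that $[W]=uZu'$ and $a\,\overline{u'}\,\overline v\subset Z\,\overline{u'}\,\overline v$. Then $\overline u\,a\,\overline{u'}\subset W$, so $a\in Z$ as $[W]$ is reduced. This proves \eqref{ab1}.

By Lemma~\ref{lemidem}\eqref{id1}, for \eqref{ab2} it suffices to show that $Pv\sim v$ for each idempotent atom $P$ with $P\overline v=\overline v$. We use induction on the length of $v$. As $P\neq A$, the word $v$ is not empty. Write $v=Zv'$ and $F'=\lambda(\overline{v'})$. From $Z\overline{v'}=PZ\overline{v'}$ and the mirror version of Lemma~\ref{lemtr}\eqref{tr3}, we get $ZF'\subset PZ$. Since $ZF'^{-1}=Z$, Lemma~\ref{lemtr}\eqref{tr2} gives
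\[
P\cap Z\subset P\cap(PZ)F'^{-1}=P(ZF'^{-1})=PZ.
\]
Hence $PZ=P\cap Z$. If $Z\subset P$, then $PZ=Z$ and relation \eqref{rb} applies. Otherwise $F'\subset P$, because $ZF'\subset P$ and $P$ is prime. Then $Pv'\sim v'$ by induction, and relation \eqref{rc} yields
\[
PZv'\sim PZPv'\sim ZPv'\sim Zv'.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemtrim}
For $X\in\cI$ and an idempotent ideal $F$, we have $[X][F]\sim[XF^{-1}][F]$.
\end{lemma}

\begin{proof}
We use induction on the triple $\big(\ell(XF^{-1}),\ell(F),\ell(X)\big)$, ordered lexicographically. The cases $X=A$ and $F=A$ are trivial.

{\bf Case~1.} Let $X$ be an atom. By Lemma~\ref{lemidem}\eqref{id1}, we have $[F]\sim[F']P$, where $P$ is an idempotent atom, $F'$ is idempotent and $\ell(F')<\ell(F)$. As $(XP^{-1})F'^{-1}=XF^{-1}$, the inductive assumption applies to the pair $(XP^{-1},F')$. Moreover, $P[F]\sim[F]$ by Lemma~\ref{lemabs}\eqref{ab2}. Using relation \eqref{rd}, we get
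\[
X[F]\sim XP[F]\sim[XP^{-1}]P[F]\sim[XP^{-1}][F']P\sim[XF^{-1}][F']P\sim[XF^{-1}][F].
\]

{\bf Case~2.} Let $(X_1,X_2)\in\cD(X)$ with $X_1,X_2\neq A$. Put $G=\lambda(X_2F)$, $X_1'=X_1G^{-1}$ and $X_2'=X_2F^{-1}$. By Lemma~\ref{lemidem}\eqref{id2}, we have $[XF^{-1}]\sim[X_1'][X_2']$ and $\ell(XF^{-1})=\ell(X_1')+\ell(X_2')$. Hence the inductive assumption applies to $(X_2,F)$.

It also applies to $(X_1,G)$. Indeed, if $X_2'\neq A$, then the first entry of the triple drops. If $X_2'=A$, then $F\subset X_2$, so $X_2F=F$ and $G=F$. In this case the first two entries are unchanged and the third one drops.

The word $[X_2'][F]$ has product $X_2F$ and is right closed by Lemma~\ref{lemabs}\eqref{ab1}. So Lemma~\ref{lemabs}\eqref{ab2} allows us to insert or delete $[G]$ in front of it. Therefore
\begin{align*}
[X][F]&\sim[X_1][X_2'][F]\sim[X_1][G][X_2'][F]\\
&\sim[X_1'][G][X_2'][F]\sim[X_1'][X_2'][F]\sim[XF^{-1}][F].\qedhere
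\end{align*}
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thmmain}
Let $A$ be a hereditary ring satisfying \eqref{F}, for example, a finite dimensional hereditary algebra or the path algebra of a finite quiver. Then the atoms, together with the relations from Proposition~\ref{proprel}, give a presentation of the monoid $\cI$.
\end{theorem}

\begin{proof}
We have to show that $w\sim[\overline w]$ for each word $w$. Let $Z$ be an atom, $v$ a right closed word and $F=\lambda(\overline v)$. By Lemmata~\ref{lemabs} and \ref{lemtrim},
\begin{equation}\label{eqstep}
Zv\sim Z[F]v\sim[ZF^{-1}][F]v\sim[ZF^{-1}]v,
\end{equation}
and the last word is right closed. By induction on the length, every word is thus equivalent to a right closed one. So we may assume that $w=Z_1\cdots Z_k$ is right closed.

Put $Z_j'=\rho(U_j)^{-1}Z_j$. Applying the mirror version of \eqref{eqstep} successively for $j=1,\dots,k$, we get $Z_1\cdots Z_j\sim[Z_1']\cdots[Z_j']$. In particular, $Z_1'\cdots Z_{j-1}'=U_j$, and $(Z_1',\dots,Z_k')$ is a factorization of $\overline w$. It remains to check that this factorization is reduced.

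Assume that $U_jaZ_{j+1}'\cdots Z_k'\subset\overline w$. Then $U_jaV_j\subset U_jZ_jV_j$, so $\rho(U_j)a\lambda(V_j)\subset Z_j$ by \eqref{eqres}. As $w$ is right closed, this gives $\rho(U_j)a\subset Z_j$, that is $a\in Z_j'$.
\end{proof}

\section{Path algebras of acyclic quivers}\label{s5}

From now on, $A=\Bbbk Q$, where $Q$ is a finite connected quiver without oriented cycles. We write $\langle\cdots\rangle$ for the ideal generated by given elements.

\subsection{Relations in terms of the quiver}

The prime ideals of $A$ are the maximal ideals $J_i$, where $J_i$ is spanned by all paths except $e_i$. They are idempotent, so they are exactly the idempotent atoms. The {\em support} of an ideal $Z$ is
\[
\supp(Z):=\{i\in Q_0:e_i\notin Z\}=\{i\in Q_0:Z\subset J_i\}.
\]

\begin{lemma}\label{lemsub}
The ideal $J_{i_1}\cdots J_{i_k}$ is spanned by the paths whose sequence of vertices is not a subsequence of $(i_1,\dots,i_k)$.
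\end{lemma}

\begin{proof}
Let $Y$ be an ideal spanned by paths. Then $J_iY$ is spanned by paths and does not contain $e_i$. A path which does not start at $i$ lies in $J_iY$ if and only if it lies in $Y$. If $\alpha$ is an arrow starting at $i$, then a path $\alpha p$ lies in $J_iY$ if and only if $p\in Y$. The claim follows by induction on $k$.
\end{proof}

\begin{corollary}\label{corquiver}
Two atoms are independent if and only if their supports are disjoint and not joined by an arrow. The monoid $\cI$ is presented by the atoms, subject to commutation of independent atoms and to the following relations and their mirror versions, for atoms $Z$ and $i\in Q_0$:
\begin{itemize}
\item $J_iZ=Z$ if the left module $Z$ has no summand isomorphic to $Ae_i$;
\item $J_iZJ_i=ZJ_i$ if $i\notin\supp(Z)$ and there is no arrow from $i$ to $\supp(Z)$;
\item $J_iZ=J_i[J_i^{-1}Z]$.
\end{itemize}
\end{corollary}

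\begin{proof}
Let $Z,Z'$ be independent and $I=Z\cap Z'$. Assume that $i$ is in both supports. As $e_i\notin Z^{-1}I$ and $e_i\notin IZ'^{-1}$, there are $u\in Ze_i\setminus Z'$ and $v\in e_iZ'\setminus Z$. The right module $N=Z'+uA$ is projective, and $u\notin N\,\mathrm{Rad}(A)$ by Nakayama's lemma. Since $u=ue_i$, some homomorphism $f:N\to A$ satisfies $f(u)=e_i$. Now $uv\in ZZ'=Z'Z$ gives $v=f(uv)\in f(Z')Z\subset Z$, a contradiction. So the supports are disjoint. An arrow from $i\in\supp(Z)$ to $j\in\supp(Z')$ would lie in $Z'Z$ but not in $J_iJ_j\supset ZZ'$. Hence there is no such arrow and, by symmetry, none in the other direction.

Conversely, assume that the supports are disjoint and not joined by an arrow. The idempotent ideal $E$ generated by all $e_j$ outside both supports lies in $ZZ'$ and in $Z'Z$. The algebra $A/E$ is a direct product $B\times B'$ in which the image of $Z$ contains $B'$ and the image of $Z'$ contains $B$. Hence $ZZ'=Z'Z=Z\cap Z'$. Both factorizations are reduced since $Z+Z'=A$.

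It remains to translate the conditions in Proposition~\ref{proprel}\eqref{rb} and \eqref{rc}. The first translation is immediate from the definition of $\lambda(Z)$. For the second one, let $i\notin\supp(Z)$. An arrow from $i$ to $j\in\supp(Z)$ lies in $J_i\cap Z$ but not in $J_iJ_j\supset J_iZ$. If there is no such arrow, then all arrows starting at $i$ lie in $J_iZ$. In this case, for $u\in J_i\cap Z$, both $e_iu$ and $(1-e_i)u$ lie in $J_iZ$, so $J_iZ=J_i\cap Z$.
\end{proof}

\subsection{Recognition of atoms}\label{s5.2}

Assume in this subsection that no two different paths in $Q$ have the same start and the same end. For infinite $\Bbbk$, this is equivalent to finiteness of $\cI$. Each ideal is then spanned by paths and is determined by its composition factors as a bimodule, cf.\ \cite[Subsection~5.1]{GM}. Hence $\cI$ is the monoid of isomorphism classes of dual projection functors, and Corollary~\ref{corquiver} is a finite presentation for it. Without our assumption, different ideals may give isomorphic dual projection functors.

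For $I\neq A$, let $\Lambda(I)$ be the set of paths not contained in $I$. Define an oriented graph $\Gamma(I)$ with vertices $x_p$ and $y_p$, for $p\in\Lambda(I)$, and with edges of three kinds:
\begin{itemize}
\item $x_p\to x_q$ and $y_q\to y_p$ if $p$ is a subpath of $q$;
\item $x_p\to y_q$ if $pq$ is a path in $\Lambda(I)$;
\item $y_q\to x_p$ if $p\alpha q$ is a path in $I$ for some arrow $\alpha$.
\end{itemize}

\begin{proposition}\label{propatom}
The ideal $I$ is an atom if and only if, in $\Gamma(I)$, every $y_q$ can be reached from every $x_p$.
\end{proposition}

\begin{proof}
The map $(X,Y)\mapsto S=\{x_p:p\in X\}\cup\{y_q:q\notin Y\}$ is a bijection between pairs of ideals containing $I$ and sets of vertices closed under edges of the first kind. We have $XY\subset I$ if and only if $S$ is closed under edges of the second kind.

We claim that $I\subset XY$ if and only if $S$ is closed under edges of the third kind. If a path $p\alpha q$ lies in $XY$ and $q\notin Y$, then $p\in X$, which proves one direction. For the other one, write a path in $I$ as $p'q$, where $p'$ is its shortest initial subpath in $X$. If $p'$ is trivial, then $q\in I\subset Y$. Otherwise $p'=p\alpha$ with $p\notin X$, and closedness of $S$ forces $q\in Y$.

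Thus $I$ is a product of two strictly larger ideals if and only if some set closed under all edges contains some $x_p$ and misses some $y_q$.
\end{proof}

\begin{example}
Let $Q$ have arrows $1\to3$, $2\to3$, $3\to4$ and $3\to5$, and write paths as sequences of vertices. For $Z=\langle135,234\rangle$, the maximal elements of $\Lambda(Z)$ are $134$ and $235$. The graph $\Gamma(Z)$ contains
\[
x_{134}\to y_4\to x_{23}\to y_{35}\to x_1\to y_{134}\qquad\text{and}\qquad x_{23}\to x_{235}.
\]
Using the symmetry $(1\,2)(4\,5)$, we see that $Z$ is an atom. One of the relations in Proposition~\ref{proprel}\eqref{rd} reads $ZJ_4=J_2J_3J_5J_1J_3J_4$.
\end{example}

\subsection{Hecke-Kiselman monoids}

The {\em Hecke-Kiselman monoid} $\HK_Q$ is generated by idempotents $h_i$, for $i\in Q_0$. The relations are $h_ih_j=h_jh_i$ if $i$ and $j$ are not joined by an arrow, and $h_ih_jh_i=h_jh_ih_j=h_ih_j$ if there is an arrow $i\to j$.

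Call an oriented tree {\em weakly admissible} if no oriented path, possibly trivial, leads from a vertex of in-degree at least two to a vertex of out-degree at least two. In such a tree, all paths starting at a vertex of in-degree at least two are initial subpaths of a single path. Admissible trees are weakly admissible. So is any tree without a subgraph of type $\tilde D_m$, for instance, any orientation of a diagram of type $A$, $D$, $E$ or $\tilde E$.

\begin{theorem}\label{thmhk}
The following conditions are equivalent.
\begin{enumerate}[$($i$)$]
\item\label{hk1} The quiver $Q$ is a weakly admissible tree.
\item\label{hk2} The monoid $\cI$ is generated by the ideals $J_i$.
\item\label{hk3} The map $h_i\mapsto J_i$ extends to an isomorphism $\HK_Q\cong\cI$.
\item\label{hk4} The monoid $\cI$ is isomorphic to some Hecke-Kiselman monoid.
\end{enumerate}
\end{theorem}

\begin{proof}
Under \eqref{hk2}, the $J_i$ are the only atoms. We have $\supp(J_i)=\{i\}$, $J_i^{-1}J_i=A$, and $J_i^{-1}J_j=J_j\neq J_iJ_j$ for $i\neq j$. Hence Corollary~\ref{corquiver} reduces to the relations of $\HK_Q$, giving \eqref{hk3}. Clearly, \eqref{hk3} implies \eqref{hk4}. Under \eqref{hk4}, the monoid $\cI$ is generated by idempotents, so \eqref{hk2} holds by Lemma~\ref{lemidem}\eqref{id1}.

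{\bf Proof that \eqref{hk2} implies \eqref{hk1}.} Assume that the underlying graph of $Q$ has a cycle, possibly of length two. Going around it, we meet vertices $s_1,t_1,\dots,s_r,t_r,s_{r+1}=s_1$ such that the cycle consists of oriented paths from $s_j$ to $t_j$ and from $s_{j+1}$ to $t_j$. Let $I$ be generated by the arrows of the paths of the second kind, and write $I=J_{i_1}\cdots J_{i_k}$. By Lemma~\ref{lemsub}, each vertex $v$ occurs in $(i_1,\dots,i_k)$. Let $f(v)\leq l(v)$ be its first and last positions. The paths of the first kind are not in $I$, so $f(s_j)<l(t_j)$. An arrow $x\to y$ in $I$ gives $l(y)<f(x)$, so $l(t_j)<f(s_{j+1})$. Together these yield $f(s_1)<f(s_1)$. Hence $Q$ is a tree.

Assume that there is a path $\pi$, two vertices $a\neq b$ with arrows to its start, and two vertices $d\neq e$ with arrows from its end. Write $\langle a\pi e,b\pi d\rangle=J_{i_1}\cdots J_{i_k}$. Both $a\pi d$ and $b\pi e$ occur as subsequences of $(i_1,\dots,i_k)$. By symmetry, we may assume that in these occurrences $a$ precedes $b$. Then $a\pi e$ occurs as well, contradicting Lemma~\ref{lemsub}.

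{\bf Proof that \eqref{hk1} implies \eqref{hk2}.} By descending induction, it suffices to write each $I\neq A$ as $J_iY$ with $Y\supsetneq I$. Put $\Lambda=\Lambda(I)$. Let $\Sigma\neq\varnothing$ be the set of starting vertices of those paths in $\Lambda$ which cannot be extended to the left within $\Lambda$. Call an arrow $\alpha$ {\em obstructed} if $\alpha p$ is a path in $I$ for some $p\in\Lambda$; such $p$ is a {\em witness} for $\alpha$.

Assume that no obstructed arrow starts at some $i\in\Sigma$. Since $e_i\notin I$, we then have $J_iI=I$. Also $J_i^{-1}I\supsetneq I$, by the definition of $\Sigma$. The mirror version of \eqref{eqid} gives $I=J_i(J_i^{-1}I)$, as required.

It remains to exclude the case when an obstructed arrow starts at each vertex of $\Sigma$. For an arrow $\alpha:i\to j$, let $H(\alpha)$ be the connected component of $j$ after deletion of $\alpha$. Choose an obstructed $\alpha:i\to j$ with $i\in\Sigma$ for which $H(\alpha)$ is minimal. Choose a witness $p$ which cannot be extended to the right within $\Lambda$, and extend it to the left, as far as possible, to a path $m\in\Lambda$. Then $m$ starts in $\Sigma$ and does not contain $\alpha$, so it lies in $H(\alpha)$.

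Let $v$ be the last vertex in $\Sigma$ on the part of $m$ from its start to $j$, inclusive. Take an obstructed arrow $\beta:v\to j'$ with a witness $p'$. Since $v\in H(\alpha)$, we have $\beta\neq\alpha$. Unless $\beta$ is the first arrow of the path from $v$ to $j$, we would have $H(\beta)\subsetneq H(\alpha)$. Hence $v\neq j$, the arrow $\beta$ lies on $m$, and $j'\notin\Sigma$ by the choice of $v$.

Therefore $p'$ extends to the left within $\Lambda$, necessarily by an arrow other than $\beta$. So $j'$ has in-degree at least two. Let $m'$ be the terminal subpath of $m$ starting at $j'$. By weak admissibility, one of $p'$ and $m'$ is an initial subpath of the other. As $m'$ ends with $p$, it cannot be extended to the right within $\Lambda$. Thus $p'$ is an initial subpath of $m'$, and $\beta p'$ is a subpath of $m$. This gives $\beta p'\in\Lambda$, a contradiction.
\end{proof}

\section{Indecomposable summands of dual projection functors}\label{s6}

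An ideal is called {\em indecomposable} if it is indecomposable as a bimodule. Under the assumption of Subsection~\ref{s5.2}, each path in $I=I_1\oplus I_2$ lies in one of the summands. Two paths in $I$ which are subpaths of a common path lie in the same summand.

\subsection{Splitting of ideals}

Let $Q$ be a weakly admissible tree. For $S\subset Q_0$, put $E(S)=\langle e_i:i\in S\rangle$. Call a vertex $c$ {\em branching} if its in-degree or out-degree is at least two. In the first case, let $\pi_c$ be the longest path starting at $c$. In the second case, let $\pi_c$ be the longest path ending at $c$. Denote by $S_c$ the set of vertices not on $\pi_c$, and by $\mathcal C_c$ the set of connected components of the full subquiver on $S_c$. Either no arrow leaves $\pi_c$ or no arrow enters it. So no path meets two of these components, and
\begin{equation}\label{eqsplit}
E(S_c)=\bigoplus_{C\in\mathcal C_c}E(C).
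\end{equation}

\begin{lemma}\label{lemsplit}
For each decomposable ideal $I$ there is a branching vertex $c$ such that $I=\bigoplus_{C\in\mathcal C_c}E(C)I$ or $I=\bigoplus_{C\in\mathcal C_c}IE(C)$, with at least two non-zero summands.
\end{lemma}

\begin{proof}
Write $I=I_1\oplus I_2$ with non-zero summands and take maximal paths $m\in I_1$ and $m'\in I_2$. Choose a shortest sequence $m=m_0,m_1,\dots,m_k=m'$ of maximal paths in $Q$ in which consecutive members have a common vertex. As $Q$ is a tree, each $m_j\cap m_{j+1}$ is a path. If all these paths were in $I$, then all $m_j$ would lie in $I_1$. Hence $\pi=m_j\cap m_{j+1}\notin I$ for some $j$.

The maximal paths $m_j\neq m_{j+1}$ either both start at the first vertex of $\pi$ or enter it through different arrows, and similarly at the last vertex. By weak admissibility, they diverge at exactly one end of $\pi$. Up to mirror symmetry, they enter the first vertex $c$ of $\pi$ through different arrows, and $\pi=\pi_c$.

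By minimality of $k$, no other $m_l$ meets $\pi$. So the parts of $m_0,\dots,m_j$ outside $\pi$ lie in one component $C\in\mathcal C_c$, and the parts of $m_{j+1},\dots,m_k$ outside $\pi$ lie in another component $C'$. Each path starting on $\pi$ is a subpath of $\pi$ and thus is not in $I$. Therefore $I=E(S_c)I$. Now apply \eqref{eqsplit} and note that $m\in E(C)I$ and $m'\in E(C')I$.
\end{proof}

\subsection{Products of indecomposable ideals}

The ``if'' part of the next theorem is due to Grensing and Mazorchuk, see \cite[Subsection~6.11]{GM}. We include a short proof of it.

\begin{theorem}\label{thmind}
Let $Q$ be a connected acyclic quiver. All products of two indecomposable ideals of $\Bbbk Q$ are indecomposable or zero if and only if $Q$ is an admissible tree.
\end{theorem}

\begin{proof}
Let $Q$ be an admissible tree. Then $\pi_c=e_c$ for each branching vertex $c$. Assume that $B$ and $D$ are indecomposable while $BD$ is decomposable, and take $c$ given by Lemma~\ref{lemsplit} for $BD$. Then $e_c\notin BD$, so one of $B$ and $D$ is contained in $J_c=E(S_c)$. Being indecomposable and spanned by paths, it lies in a single $E(C)$. Then so does $BD$, a contradiction.

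Conversely, assume that all such products are indecomposable or zero. For a path $p$ from $i$ to $j$, the bimodule $\langle p\rangle\cong Ae_i\otimes_\Bbbk e_jA$ is indecomposable. The product $\langle e_i\rangle\langle e_j\rangle$ is the direct sum of the $\langle p\rangle$ over all such $p$. Hence there is at most one such path, and the assumption of Subsection~\ref{s5.2} holds.

Suppose that two arrows $\alpha\neq\beta$ end at a vertex at which an arrow $\gamma$ starts. The ideals $\langle\alpha,\beta,\gamma\rangle$ and $\langle\gamma\rangle$ are indecomposable, while their product is $\langle\alpha\gamma\rangle\oplus\langle\beta\gamma\rangle$. So this configuration does not occur, and neither does its mirror version. In particular, all vertices of degree at least three are sinks or sources.

Finally, suppose that the underlying graph has a cycle. Some vertex $s$ is the start of two arrows of this cycle, and $s$ is a source of $Q$ by the previous paragraph. Let $D$ be generated by the trivial paths at the other vertices of the cycle. These vertices form a connected subgraph, so $D$ is indecomposable. The ideal $\langle e_s\rangle D$ is spanned by non-trivial paths starting at $s$. Sorting these by their first arrow decomposes it into a direct sum with at least two non-zero summands. This contradiction shows that $Q$ is a tree.
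\end{proof}

\subsection{Decategorification}

For a tree $Q$, let $R$ be the split Grothendieck ring of the additive closure of all dual projection functors. This is the decategorification from \cite[Subsection~5.6]{GM}. The indecomposable ideals form a $\mathbb Z$-basis of $R$. For $S\subset Q_0$, let $h(S)\in\HK_Q$ be the product of all $h_i$ with $i\notin S$, ordered so that $h_i$ precedes $h_j$ whenever there is a path from $i$ to $j\neq i$.

\begin{theorem}\label{thmring}
Let $Q$ be a weakly admissible tree. Then $R$ is the quotient of the monoid ring $\mathbb Z[\HK_Q]$ by the relations
\[
h(\varnothing)=0\qquad\text{and}\qquad h(S_c)=\sum_{C\in\mathcal C_c}h(C)\quad\text{for each branching vertex }c.
\]
\end{theorem}

\begin{proof}
Identify $\HK_Q$ with $\cI$ using Theorem~\ref{thmhk}. By Lemma~\ref{lemsub}, the element $h(S)$ becomes $E(S)$. Since $I\otimes_AJ\cong IJ$, we have a surjective ring homomorphism $\mathbb Z[\cI]\to R$. By \eqref{eqsplit}, it factors through the quotient in question. In this quotient the zero ideal vanishes and, by Lemma~\ref{lemsplit}, each decomposable ideal is a sum of strictly smaller ideals. So the quotient is spanned by the indecomposable ideals. As these are mapped bijectively to a basis of $R$, the claim follows.
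\end{proof}

\begin{example}
For the non-admissible quiver of type $D_4$ with arrows $1\to3$, $2\to3$ and $3\to4$, the additional relations are $h_1h_2h_3h_4=0$ and $h_3h_4=h_1h_3h_4+h_2h_3h_4$.
\end{example}

For the remaining trees, Corollary~\ref{corquiver} presents $\cI$, but the following question is left open.

\begin{problem}
For an arbitrary oriented tree, find a natural small set of generators for the kernel of $\mathbb Z[\cI]\to R$.
\end{problem}

\end{document}
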